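# Local contractibility and uniqueness of the contact structures approximating a $C^1$-foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vogel showed that the positive contact structures close to a $C^2$-foliation of a closed $3$-manifold are all isotopic, apart from a short list of exceptions. We prove that near a $C^1$-foliation without invariant transverse measure, every compact family of contact structures can be contracted inside an arbitrarily small $C^0$-neighbourhood of the foliation. We deduce a version of Vogel's theorem for $C^1$-foliations which allows closed leaves.

## 1. Introduction and results

This paper concerns the topology of the set of contact structures near a foliation. Throughout, $M$ is a closed connected oriented $3$-manifold. Plane fields and foliations are cooriented, and contact structures are smooth and positive. Neighbourhoods of plane fields are taken in the $C^0$-topology. For such a neighbourhood $U$, let $\mathrm{Cont}(U)$ be the set of contact structures in $U$, with the $C^\infty$-topology.

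Eliashberg and Thurston [ET] proved that a $C^2$-foliation without spherical leaves is a limit of contact structures. Bowden [Bo] and Kazez–Roberts [KR1] extended this to $C^0$-foliations. The corresponding uniqueness theorem is the following.

**Theorem 1.1** (Vogel [V, Theorem 1.4]). *Let $\mathcal F$ be a $C^2$-foliation such that*

1. *no leaf is a sphere or a torus,*
2. *not all leaves are planes,*
3. *not all leaves are cylinders.*

*Then all contact structures in some neighbourhood of $T\mathcal F$ are isotopic.*

The proof, including its parametric version [V, §5], ends with a classification of tight contact structures. It therefore gives no bound on how far the homotopies stray from $\mathcal F$. Bowden and Massoni drew attention to this and proved the strongest refinement known to us.

**Theorem 1.2** (Bowden–Massoni [BM, Theorem 9]). *Let $\mathcal F$ be a $C^1$-foliation without invariant transverse measure, and let $\mathcal I$ be a smooth transverse line field. Any two contact structures sufficiently close to $T\mathcal F$ are homotopic through contact structures transverse to $\mathcal I$.*

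Such foliations are called *hypertaut*. They include the weak foliations of Anosov flows and all taut $C^1$-foliations of rational homology spheres. Our first result replaces transversality to $\mathcal I$ by arbitrarily good $C^0$-control, for any number of parameters.

**Theorem 1.3.** *Let $\mathcal F$ be a $C^1$-foliation without invariant transverse measure. Every neighbourhood $U$ of $T\mathcal F$ contains a neighbourhood $V$ such that $\mathrm{Cont}(V)$ is not empty and every continuous map from a compact metric space to $\mathrm{Cont}(V)$ is null-homotopic in $\mathrm{Cont}(U)$.*

*The same holds for uniquely integrable $C^0$-foliations with enough traps (Definition 2.1).*

The statement about $C^0$-foliations lets us lower the regularity in Theorem 1.1 when there are closed leaves.

**Theorem 1.4.** *Let $\mathcal F$ be a $C^1$-foliation which satisfies (1)–(3) of Theorem 1.1 and*

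4. *no exceptional minimal set supports an invariant transverse measure.*

*Then all contact structures in some neighbourhood of $T\mathcal F$ are isotopic.*

For $C^2$-foliations, condition (4) follows from Sacksteder's theorem. Thus Theorem 1.4 contains Theorem 1.1, and Theorem 1.3 contains Theorem 1.2.

The conclusion of Theorem 1.3 is false for the product foliation of $\Sigma\times S^1$ in every genus $g\geq1$ (Example 6.3). Without unique integrability, even uniqueness up to isotopy can fail (Example 6.4). We do not settle the case where (4) fails, and we do not treat the confoliations which [V] also covers.

### 1.1. Some ideas for the proofs

We turn any family of plane fields near $\mathcal F$ into a family of contact structures, in such a way that members which are contact remain so. The correction is made in solid tori around closed transversals, one at a time. Each transversal bounds an annulus whose leaves spiral to an attracting curve. We use this annulus to make the meridional holonomy of the solid torus decreasing, and then refill the solid torus by an explicit formula.

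The idea that a long spiral supplies as much non-integrability as one needs is Vogel's [V, §5], and it is also used in [BM]. Linear perturbations come from [ET]. Filling solid tori with prescribed meridional holonomy is familiar from Thurston's construction of foliations and its parametric version [Ey]. The additional ingredient here is the interpolation of Lemma 2.5. Its slopes depend on the displacement of a diffeomorphism but not on its derivative, and this is the source of the $C^0$-control.

The proof of Theorem 1.3 uses no polyhedral decomposition and no classification of contact structures. The proof of Theorem 1.4 does use Vogel's results, namely Theorem 1.1 for smooth foliations without holonomy and his local theorem near a closed leaf.

### 1.2. Organization of the paper

Section 2 introduces traps and the interpolation. Section 3 contains the deformations near a trap. Theorem 1.3 is proved in Section 4, and Theorem 1.4 in Section 5. Section 6 gives applications and examples.

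## 2. Preliminaries

### 2.1. Foliations and plane fields

A *$C^0$-foliation* is a topological foliation whose leaves are $C^1$ and tangent to a continuous plane field $T\mathcal F$. We call it *uniquely integrable* if every Lipschitz path which is almost everywhere tangent to $T\mathcal F$ lies in a leaf. This holds if the plaques are the level sets of Lipschitz functions, since such a function has derivative zero almost everywhere along the path. In particular, it holds for foliations with a $C^1$ atlas.

In Sections 2–4, $\mathcal F$ is uniquely integrable. The Arzelà–Ascoli theorem and weak convergence of derivatives then give the following.

> **(C)** If $\zeta_n\to T\mathcal F$, then every sequence of $\zeta_n$-Legendrian paths of bounded length subconverges to a path in a leaf.

A *family* $\zeta_s$ is a continuous map from a compact metric space to the smooth plane fields with the $C^\infty$-topology. A *deformation* of it is a family $\zeta_{s,t}$, $t\in[0,1]$, with $\zeta_{s,0}=\zeta_s$. In proofs we omit $s$. All constructions depend continuously on $s$, and constants are chosen for the whole family.

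For $\zeta=\ker\alpha$, let $\mathrm{Neg}(\zeta)$ be the set where $\alpha\wedge d\alpha<0$. If this set is empty, $\zeta$ is a *confoliation*. If $\sigma$ is a smooth map with non-negative Jacobian and $\sigma^*\alpha$ has no zeros, then
$$\mathrm{Neg}(\sigma^*\zeta)\subset\sigma^{-1}(\mathrm{Neg}(\zeta)).\tag{2.1}$$

### 2.2. Traps

**Definition 2.1.** A *trap* is a smoothly embedded compact annulus $A$ transverse to $\mathcal F$ whose induced foliation has exactly one closed leaf $\gamma$ and can be oriented so that every other leaf enters transversely through $\partial A$ and spirals to $\gamma$. We say that $\mathcal F$ has *enough traps* if every point of $M$ lies on the boundary of a trap.

A simple closed curve $\gamma$ in a leaf is *attracting* if the iterates of its holonomy contract a transverse interval around a point of $\gamma$ to that point. A ray in a leaf *spirals to* $\gamma$ if it ends with infinitely many consecutive lifts of $\gamma$ starting in this interval.

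**Lemma 2.2.** *Let $\gamma$ be attracting. Let $c$ be a ray in a leaf which starts at $p$, avoids $\gamma$ and spirals to $\gamma$. Then every open set $W\supset\gamma\cup c$ contains a trap with $p$ on its boundary.*

*Proof.* Consider a simple closed curve, on a smooth surface transverse to $\mathcal F$, which consists of leaf segments and at least one positive transversal. It can be approximated by a smooth simple closed transversal, without change near a given interior point of a transversal piece. To see this, replace the leaf segments by integral curves of smooth line fields tilted slightly to the positive side. These stay close to the segments by (C). Then shorten the transversal pieces and round the corners.

Flow a smooth approximation of $\gamma$ for a short time along a transverse vector field $Z$. This gives an annulus $A_0\subset W\setminus\{p\}$ whose only closed leaf is a small displacement of $\gamma$ in its leaf. After displacing the tail of $c$ as well, we may call this leaf $\gamma$. Applying the first paragraph to one turn of a spiral on each side, we find arbitrarily thin traps around $\gamma$ in $A_0$.

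Let $q$ be the first point of $c$ on $A_0$, and choose such a trap $A_1\subset\operatorname{int}A_0$ with $q\notin A_1$. Follow $c$ to $q$, and then follow the leaf in $A_0$ to $\partial A_1$. Erasing loops and rounding corners gives an embedded arc in the leaf which meets $A_1$ only at its end, and whose last piece lies in $A_0$. Flow a smooth approximation of this arc along $Z$. We obtain a thin transverse strip in $W$ which contains $p$ and continues $A_1$ smoothly. Its leaves near $p$ enter $A_1$.

Now replace a short arc of $\partial A_1$ by a detour in the strip. The detour goes backwards along a leaf just below $p$, upwards through $p$, and forwards along a leaf just above $p$. Made transverse, the new curve bounds the required enlargement of $A_1$. ∎

**Proposition 2.3.** *Let $\mathcal F$ be $C^1$ and let $L$ be the leaf through $p$. If $\overline L$ contains a minimal set $\Lambda$ which supports no invariant transverse measure, then every neighbourhood of $\overline L$ contains a trap with $p$ on its boundary.*

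*Proof.* By Deroin–Kleptsyn [DK, Corollary 1.3] (see also [DKN]), a minimal set of a codimension one $C^1$-foliation either supports an invariant measure or contains a leafwise loop whose holonomy has derivative $\ne1$. The logarithm of this derivative is a homomorphism on the first homology of the leaf, which is generated by simple closed curves. Hence $\Lambda$ contains an attracting simple closed curve $\gamma$ which is not null-homologous in its leaf. We may assume $p\notin\gamma$.

Let $L'$ be the component of $L\setminus\gamma$ containing $p$. If $\gamma\not\subset L$, then $L'=L$ accumulates on $\gamma$. If $\gamma\subset L$, then $L'$ is not relatively compact in $L$, because $L$ is not closed and $\gamma$ bounds no compact subsurface. The limit set of $L'$ is then a non-empty closed saturated subset of $\Lambda$, so it equals $\Lambda$.

In both cases $L'$ meets the contracted interval at points different from, and arbitrarily close to, its fixed point. So Lemma 2.2 applies. ∎

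In particular, a $C^1$-foliation without invariant measure has enough traps.

### 2.3. Coordinates near a trap

Let $p$ lie on the boundary of a trap in an open set $W$. Enlarge the trap slightly to a trap $A$ with a collar $C=[-3,3]\times S^1$ of one boundary component $\partial_0A=\{x=-3\}$. Here $(x,z)$ are the coordinates on $C$, $S^1=\mathbb R/\mathbb Z$, the point $p$ lies in $\{x=0\}$, and $\partial_z$ is positively transverse to $\mathcal F$.

Extend $\partial_z$ to a vector field $Z$ on $A$ which is tangent to $\partial A$ and positively transverse to $\mathcal F$. Extend $dx$ to a smooth $1$-form $\mu$ with $\mu(Z)=0$ which is positive on the oriented leaves in $A$. Let $\bar\lambda$ be the continuous form on $A$ which defines these leaves and has $\bar\lambda(Z)=1$.

Let $\lambda$ be a smooth $1$-form close to $\bar\lambda$ with $\lambda(Z)=1$. Define $X$ by $\lambda(X)=0$ and $\mu(X)=1$. The flow of $X$ identifies $\partial_0A\times[0,\infty)$ with an open set $B\subset A$. We write $(\theta,\ell)$ for the resulting coordinates, with $\theta=z$ on $\partial_0A$. There are functions $e>0$ and $n$ on $B$ such that
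$$X=\partial_\ell,\qquad \lambda=e\,d\theta,\qquad \mu=d\ell+n\,d\theta,\qquad eZ=\partial_\theta-n\,\partial_\ell.\tag{2.2}$$

**Lemma 2.4.** *For $\lambda$ in some $C^0$-neighbourhood of $\bar\lambda$, the functions $e$ and $n$ are bounded. The bounds are uniform on $C^\infty$-compact sets of such forms.*

*Proof.* We have $\partial_\ell e=e\,d\lambda(X,Z)$ and $\partial_\ell n=e\,d\mu(X,Z)$. So it suffices to bound $\int_0^\infty e\,d\ell$. We use the classical distortion estimate of Denjoy and Schwartz.

Let $I$ be a short $Z$-segment across $\gamma$. By (C), for $\lambda$ near $\bar\lambda$ the return map $h$ sends $I$ into its interior. Moreover, $\partial_0A$ is covered by finitely many intervals $J$ which the flow carries into $I$ in bounded time, by embeddings $\iota$. The intervals $h^k\iota(J)$ are pairwise disjoint, since an orbit meets $\partial_0A$ only once. As $\log h'$ is Lipschitz and $\sum_k|h^k\iota(J)|\le|I|$, the oscillation of $\log(h^k\iota)'$ on $J$ is bounded independently of $k$. Therefore
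$$\sum_k(h^k\iota)'(\theta)\le \mathrm{const}\cdot|I|/|J|.$$
The $k$-th term is the value of $e$ at the $k$-th return to $I$. Return times are bounded, and between returns $e$ changes by a bounded factor. ∎

A *standard neighbourhood* for $p$ is a tubular neighbourhood $A\times[-3,3]\subset W$, with last coordinate $y$, such that $(x,y,z)$ is positively oriented. We take it so thin that $Z$ remains transverse to $\mathcal F$, and that Lemma 2.4 applies on every $A\times\{y\}$ to plane fields near $T\mathcal F$. Put
$$D_\rho=\{x^2+y^2\le\rho^2\},\qquad T_\rho=D_\rho\times S^1\qquad(\rho\le3).$$
On $T_3$ the leaves of $\mathcal F$ are graphs over $D_3$. The *meridional holonomy* of a plane field transverse to $\partial_z$ is its parallel transport $\mathbb R\to\mathbb R$ along $\partial D_1$, traversed counterclockwise.

We also fix a cut-off function. Let $\phi:A\to[0,1]$ be equal to $1$ outside $C$. On $C$ let it be a non-decreasing function of $x$ with $\phi=0$ for $x\le-\frac12$, $\phi=1$ for $x\ge\frac12$, and $\phi'(0)>0$. Let $\psi:[0,\infty)\to[0,1]$ be $1$ on $[0,1]$ and $0$ on $[2,\infty)$. For $L\ge6$ set
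$$\tau_L=\phi\cdot\psi(\ell/L)$$
on $B$, and extend by zero to $A$. Then $\tau_L=\phi$ on $C$. By (2.2) and Lemma 2.4,
$$eX\tau_L=O(1/L),\qquad eZ\tau_L=O(1/L)\qquad\text{on }B\setminus C.\tag{2.3}$$

### 2.4. Interpolating between two characteristic foliations

Let $F$ be a compact surface with a nowhere vanishing vector field $Z$ tangent to $\partial F$, and write $Z^t$ for its flow. Let $\lambda^\pm$ be $1$-forms with $\lambda^\pm(Z)=1$. Let $g(q)=Z^{v(q)}(q)$, where $1+Zv>0$. Let $\chi:[y_0,y_1]\to[0,1]$ be non-decreasing, equal to $0$ near $y_0$ and to $1$ near $y_1$. Put
$$\alpha'=(1-\chi)\lambda^-+\chi\,g^*\lambda^+,\qquad \Phi(q,y)=(Z^{\chi(y)v(q)}(q),y).$$
The map $\Phi$ is a diffeomorphism of $F\times[y_0,y_1]$. Define $P(\lambda^-,\lambda^+,g)=\Phi_*\ker\alpha'$.

**Lemma 2.5.** *This plane field equals $\ker\lambda^-$ near $y=y_0$ and $\ker\lambda^+$ near $y=y_1$. We have*
$$\alpha'\wedge d\alpha'=\chi'\;\lambda^-\wedge dy\wedge g^*\lambda^+.\tag{2.4}$$
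*In a flow box with $Z=\partial_z$ and $\lambda^\pm=dz-a^\pm dx$, the plane at $\Phi(q,y)$ is*
$$dz=\big((1-\chi)\,a^-(q)+\chi\,a^+(g(q))\big)\,dx+\chi'\,v(q)\,dy.\tag{2.5}$$

*Proof.* The first two statements are direct computations. For the third, $g^*\lambda^+=d(z+v)-(a^+\circ g)\,dx$. Hence
$$\alpha'=d(z+\chi v)-\chi'v\,dy-\big((1-\chi)a^-+\chi\,a^+\circ g\big)dx,$$
and $z+\chi v=z\circ\Phi$. ∎

## 3. Deformations near a trap

In this section and the next, $\mathcal F$ has enough traps.

### 3.1. Linear perturbations

**Lemma 3.1.** *There is a neighbourhood $U_0$ of $T\mathcal F$ with the following property. For every family $\ker\alpha_s$ in $U_0$ there are $1$-forms $\beta_s$, continuous in $s$, such that for all sufficiently small $c>0$*
$$(\alpha_s+c\beta_s)\wedge d(\alpha_s+c\beta_s)>\alpha_s\wedge d\alpha_s\quad\text{on }M.$$

*Proof.* It suffices to make $\langle\alpha,\beta\rangle=\alpha\wedge d\beta+\beta\wedge d\alpha$ positive. Since $\langle f\alpha,f\beta\rangle=f^2\langle\alpha,\beta\rangle$, we may normalize $\alpha$ locally.

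In a standard neighbourhood for $p$, write $\alpha=\lambda_y+u\,dy$ with $\lambda_y(Z)=1$. Define $e$, $X$ and $\tau_L$ on each slice using $\lambda_y$. Take a bump function $\omega(y)\ge0$ supported in $(-3,3)$ with $\omega(0)>0$, and put $\beta=\omega\,e\,\tau_L\,dy$. From $\lambda_y=e\,d\theta$ we get
$$\langle\alpha,\beta\rangle=\omega\,e^2\,d\theta\wedge d\tau_L\wedge dy=\omega\,(eX\tau_L)\;\mu\wedge dy\wedge\lambda_y.$$
Over $C$ this is non-negative and independent of $L$. It is positive on a neighbourhood of $p$ which does not depend on $\alpha$. Elsewhere it is $O(1/L)$ by (2.3).

Cover $M$ by finitely many of these neighbourhoods, add the corresponding forms $\beta$, and take $L$ large. ∎

### 3.2. Decreasing the meridional holonomy

**Proposition 3.2.** *Fix a standard neighbourhood in an open set $W$. For every $r>0$ and every neighbourhood $U$ of $T\mathcal F$ there is a neighbourhood $V$ such that each family $\zeta_s$ in $V$ has a deformation in $U$ with the following properties.*

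1. *$\mathrm{Neg}(\zeta_{s,t})$ lies in the $r$-neighbourhood of $\mathrm{Neg}(\zeta_s)$.*
2. *The meridional holonomy of $\zeta_{s,1}$ is $<\mathrm{id}$.*
3. *Outside $W$ the deformation can be made arbitrarily $C^\infty$-small.*

*Proof.* Assume that $U\subset U_0$ is open. We choose small constants $\varepsilon,\delta,\tau_0$ and then $V$, in this order. Once the family is given, we choose $c$ small and then $L$ large.

**Step 1: Flattening.** Let $T\mathcal F=\ker\bar\alpha$ with $\bar\alpha(Z)=1$. Extend the coordinates to a slightly larger annulus $A^+$. Choose a smooth function $b$ on $A^+$ with $|\bar\alpha(\partial_y+bZ)|<\varepsilon$ along $y=0$. Near $y=0$, change coordinates by $(q,y)\mapsto(Z^{yb(q)}(q),y)$. This preserves $x$, $y$ and the orbits of $Z$. For $|y|$ small, it distorts the metric by a factor bounded independently of $\varepsilon$, and now $\bar\alpha=\bar\lambda+O(\varepsilon)$.

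Let $\omega$ be a cut-off function on $A^+$ which is $1$ near $A$. Let $\kappa:\mathbb R\to\mathbb R$ have compact support, with $\kappa'\le1$ and $\kappa(y)=y$ on $[-3,3]$. Pull $\zeta$ back by
$$\sigma_t(q,y)=\big(q,\;y-t\,\delta\,\omega(q)\,\kappa(y/\delta)\big).$$
These maps have non-negative Jacobian and derivatives bounded independently of $\delta$. They move points by $O(\delta)$. So for $\varepsilon$, $\delta$ and $V$ small, the deformation stays as close to $T\mathcal F$ as we like, and it satisfies (1) by (2.1).

At the end, the plane field is $\ker\lambda$ on $A'\times[-3\delta,3\delta]$. Here $A'$ is a neighbourhood of $A$, and $\lambda$ is independent of $y$ and defines the characteristic foliation of $\zeta$ on $y=0$. We call this region the slab.

**Step 2: A small twist.** Apply Lemma 3.1 with a small $c$. This does not enlarge $\mathrm{Neg}$, and it makes the slab contact. The remaining changes take place inside the slab and keep the plane field a confoliation there. Thus (1) and (3) will hold.

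On the slab there is a Legendrian vector field $\partial_y+uZ$ with $u=O(c)$. Straightening its flow and cutting off gives a $C^\infty$-small isotopy, supported in the slab, after which $\partial_y$ is Legendrian near $A\times[-2\delta,2\delta]$. There the plane field is $\ker(\lambda-k\mu)$, with $k=O(c)$ and $\partial_yk>0$.

Any $k$ with $\partial_yk\ge0$ defines a confoliation. Choose $\chi$ on $[-\delta,\delta]$ as in §2.4, with $\chi'\le1/\delta$. Let $\varrho$ be a non-decreasing self-map of $[-2\delta,2\delta]$ which is constantly $\pm\delta$ near $\pm\delta$ and is the identity near the ends. Set
$$\hat k=\begin{cases}(1-\chi)\,k(\cdot,-\delta)+\chi\,k(\cdot,\delta),&|y|\le\delta,\\ k(\cdot,\varrho(y)),&\delta\le|y|\le2\delta.\end{cases}$$
Move $k$ linearly to $\hat k$, cutting off outside $A$ by a function of $q$. On $A\times[-\delta,\delta]$ we arrive at $P(\lambda^-,\lambda^+,\mathrm{id})$, where
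$$\lambda^\pm=\lambda+O(c),\qquad \lambda^+=\lambda^--k_0\,\mu,\qquad k_0>0.$$

**Step 3: Shearing along the spiral.** Use the coordinates (2.2) of $\lambda^-$, and put $\tau=t\,\tau_0\,\tau_L$ for $t\in[0,1]$. The vector field $eZ$ is complete on $B$, since $n$ is bounded. Let $G_t(q)$ be the image of $q$ under its flow for time $\tau(q)$.

For large $L$ we have $1+eZ\tau\ge\frac12$ by (2.3). So $G_t$ is a diffeomorphism with compact support in $B\setminus\partial_0A$, and $\theta\circ G_t=\theta+\tau$. Put $g_t=G_t^{-1}$, and deform the plane field on $A\times[-\delta,\delta]$ through $P(\lambda^-,\lambda^+,g_t)$. Nothing changes near the boundary of this region.

The form $G_t^*\lambda^-$ is a positive multiple of $\lambda^-+e\,d\tau$, and
$$(\lambda^-+e\,d\tau)\wedge\lambda^+=\big((1+eZ\tau)\,k_0+eX\tau\big)\,\mu\wedge\lambda^-.$$
On $C$ we have $Z\tau=0$ and $X\tau\ge0$. Outside $C$ the coefficient is positive for large $L$, by (2.3). By (2.4), all these plane fields are confoliations.

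**Step 4: The $C^0$-estimate.** We claim that there is $\tau_0>0$ such that, for all $\lambda^-$ close enough to $\bar\lambda$, the function $\theta$ increases by more than $\tau_0$ along every $Z$-segment of length $\varepsilon\delta$ in $B$. Lengths are measured by the flow time of $Z$.

Let $N$ be the set of points reached from $\gamma$ along $Z$ in time less than $\varepsilon\delta/10$, in either direction. An orbit of $Z$ crosses $\gamma$ at most once. So the segment contains a subsegment of length $\varepsilon\delta/3$ in $A\setminus N$.

From this compact set the leaves of $\bar\lambda$ reach $\partial A$ in bounded backward time. By (C), for $\lambda^-$ near $\bar\lambda$ the set $B\setminus N$ is the component of $A\setminus N$ containing $\partial_0A$. On it, $\theta$ is uniformly close to the corresponding function $\bar\theta$ for $\bar\lambda$. Since $\bar\theta$ is continuous and strictly increasing along $Z$, the claim follows by compactness.

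Consequently $g_t=Z^v$ with $|v|\le\varepsilon\delta$. In (2.5) we therefore have $|\chi'v|\le\varepsilon$, while the coefficient of $dx$ is close to that of $\bar\lambda$. So the deformation stays in $U$, however large $L$ is.

**Step 5: The holonomy.** After Step 1, the meridional holonomy is the holonomy of $\zeta$ along a fixed closed curve in the $(x,y)$-square. By (C) it tends uniformly to the identity as $V$ shrinks.

Over this square, the final plane field is independent of $L$ and converges in $C^\infty$ as $c\to0$. The limit differs from the result of Step 1 only over $\{x\ge-\frac12,\ |y|\le\delta\}$. The circle $\partial D_1$ crosses this set once, upwards and within $\{x\geq\frac12\}$. There the limit is $\Phi_*\ker d\theta$, so the crossing changes $\theta$ by $-\tau_0$ instead of preserving it.

As $V$ shrinks, the meridional holonomy of the limit therefore tends to the map $\bar\theta\mapsto\bar\theta-\tau_0$. This gives (2) for $V$ small and then $c$ small. ∎

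## 4. Foliations with enough traps

### 4.1. Filling a nearly horizontal solid torus

Use coordinates $(u,w)$ on $D_{3/2}\times S^1$, and let $(\rho,\varphi)$ be polar coordinates for $u$. The *slope* of a plane field $\ker(dw-a\cdot du)$ is $\sup|a|$.

**Lemma 4.1.** *There is a constant $C_0$ with the following property. Let $0<r<\frac12$. Every family $\zeta_s$ of slope $\le\delta$ has a deformation of slope $\le C_0\delta$, supported in $\{\rho\le1+r\}$, such that:*

1. *if $\zeta_s$ is a confoliation, then so is every $\zeta_{s,t}$;*
2. *if the meridional holonomy of $\zeta_s$ is $\le\mathrm{id}$, then $\mathrm{Neg}(\zeta_{s,1})$ is disjoint from $\{\rho\le1\}$ and lies in the $r$-neighbourhood of $\mathrm{Neg}(\zeta_s)$.*

*Proof.* Consider a form $\lambda=dw-b\,d\varphi$ on the torus, and let $Y=\partial_\varphi+b\,\partial_w$. Let $m(\varphi,w)$ satisfy $m_w>0$, with $m-w$ a function on the torus. Define $g$ by $g^{-1}(\varphi,w)=(\varphi,m)$. Let $Q(\lambda,m)$ be the plane field which is $\ker dw$ for $\rho\le\frac14$ and $P(dw,\lambda,g)$ for $\frac14\le\rho\le\frac12$, with a fixed function $\chi(\rho)$.

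By (2.5), its slope is at most a constant times $\sup|b|+\sup|m-w|$. Moreover,
$$dm\wedge d\rho\wedge\lambda=-(Ym)\,d\rho\wedge d\varphi\wedge dw.$$
So by (2.4), $Q(\lambda,m)$ is a confoliation if $Ym\le0$. The deformation has three stages.

*First stage.* Choose a function $q$ with $0\le q'\le10$ such that $q=0$ on $[0,\frac12]$, $q=1$ on $[\frac34,1+\frac r2]$, and $q(\rho)=\rho$ for $\rho\ge1+r$. Pull $\zeta$ back by the radial maps $\rho\mapsto(1-t)\rho+tq(\rho)$. The later stages change nothing on $\{\rho\ge\frac34\}$. Hence (2.1) gives the assertion about $\mathrm{Neg}$ outside $\{\rho\le1\}$.

*Second stage.* For $\nu\in[0,1]$, let $\lambda_\nu$ be the form induced by $dw-a\cdot du$ on the torus $\rho=\nu$. Let $m_\nu$ be the parallel transport of $\zeta$ along radii from this torus to the core circle. Thus $\lambda_0=dw$, $m_0=w$, and $|m_\nu-w|\le\delta$.

At time $\nu$, take $Q(\lambda_\nu,m_\nu)$ on $\{\rho\le\frac12\}$. On $\{\frac12\le\rho\le1\}$, take the pull-back of the original $\zeta$ by $\rho\mapsto\nu+(1-\nu)q(\rho)$. The two pieces fit smoothly. At $\nu=0$ we get the end of the first stage.

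If $\zeta$ is a confoliation, write it as $\ker(dm+E\,d\varphi)$ in the coordinates $(\rho,\varphi,m=m_\rho)$. Then $E=0$ at $\rho=0$ and $\partial_\rho E\ge0$. So $Ym_\nu=-E\le0$, and this stage consists of confoliations.

*Third stage.* Let $Y$ belong to $\lambda_1$, lift its flow to the universal cover, and put
$$m_*=\frac1{2\pi}\int_0^{2\pi}w\circ Y^t\,dt.$$
Then $\partial_wm_*>0$ and $|m_*-w|\le2\pi\delta$. Also
$$Ym_*=\frac1{2\pi}\,(w\circ Y^{2\pi}-w),$$
which is $\le0$ if the meridional holonomy is $\le\mathrm{id}$. Deform through $Q(\lambda_1,(1-t)m_1+tm_*)$. This gives (2).

If $\zeta$ is a confoliation, then $Ym_1\le0$, so its meridional holonomy is $\le\mathrm{id}$. The condition $Ym\le0$ is convex in $m$, and (1) follows. ∎

### 4.2. Approximate first integrals

Return to a standard neighbourhood. On the cover $D_3\times\mathbb R$ of $T_3$, write $\bar\alpha=dz-\bar a(u,z)\cdot du$. The leaves are graphs $z=H(u,w)$ with $H(0,w)=w$. Let $h(u,\cdot)$ be the inverse of $H(u,\cdot)$.

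**Lemma 4.2.** *For every $\delta>0$ there is a smooth function $f$ on $D_2\times\mathbb R$ with $f(u,z+1)=f(u,z)+1$ and*
$$f_z>0,\qquad|f-h|<\delta,\qquad|\nabla_uf+f_z\,\bar a|<\delta.$$

*Proof.* We use an infimal convolution. Put $\delta'=\delta/2$. For a Lipschitz path $c=(u,z)$ on $[0,1]$, let
$$l(c)=\int|\dot u|,\qquad N(c)=\int\max(0,-\bar\alpha(\dot c)).$$
We claim that for some $L$, all paths with $l(c)\le1$ satisfy
$$h(c(0))-h(c(1))\le\delta'+L\,N(c).\tag{4.1}$$

Suppose that $c_j$ violates (4.1) with $L=j$. Since $h-z$ and $\bar a$ are bounded, the left side differs from $-\int\bar\alpha(\dot c_j)$ by a bounded amount. It follows that $N(c_j)\to0$, and that the lengths of the $c_j$ are bounded. After reparametrization and integer translation, a subsequence converges to a Lipschitz path $c=(u,z)$. It satisfies $\bar\alpha(\dot c)\ge0$ almost everywhere and $h(c(1))\le h(c(0))-\delta'$.

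By Carathéodory's existence theorem, there is a solution of
$$\dot v=\bar a(u,\min(v,z))\cdot\dot u,\qquad v(0)=z(0).$$
Wherever $v>z$ we have $\dot v\le\dot z$, so $v\le z$ throughout. Thus $(u,v)$ is tangent to $\mathcal F$, and it lies in a leaf by unique integrability. This gives $h(c(1))\ge h(c(0))$, a contradiction.

By subdivision, (4.1) holds for all paths with $\delta'(1+l(c))$ in place of $\delta'$. Hence
$$f_0(p)=\inf_{c(0)=p}\big(h(c(1))+\delta'\,l(c)+L\,N(c)\big)$$
satisfies $h-\delta'\le f_0\le h$. For every path,
$$f_0(c(0))-f_0(c(1))\le\delta'\,l(c)+L\,N(c).$$
So $f_0$ is Lipschitz and non-decreasing in $z$, and $|\nabla_uf_0+\partial_zf_0\,\bar a|\le\delta'$ almost everywhere. As $\bar a$ is uniformly continuous, mollification changes this bound arbitrarily little. Finally, take a convex combination with $z$, giving $z$ a small positive weight. ∎

**Proposition 4.3.** *For every $r>0$ and every neighbourhood $U$ of $T\mathcal F$ there is a neighbourhood $V$ such that each family $\zeta_s$ in $V$ has a deformation in $U$, supported in $T_2$, with properties (1) and (2) of Lemma 4.1.*

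*Proof.* Mollify $H$ in all variables to get a smooth $\widetilde H$ over $D_2$. Then $\widetilde H_w>0$, and $\widetilde H$ and $\nabla_u\widetilde H$ are as close as we like to $H$ and $\nabla_uH=\bar a(u,H)$. Use $z=\widetilde H(u,w)$ to define smooth coordinates $(u,w)$ on $T_2$. The plane field $\ker dw$ is then close to $T\mathcal F$.

With $\widetilde H$ fixed, choose $\delta$ so small that all plane fields of slope $\le C_0\delta$ in these coordinates are close to $T\mathcal F$. Take $f$ from Lemma 4.2 and put $z'=\widetilde H(u,f)$. Let $\omega$ be a cut-off function on $D_2$ which is $1$ on $D_{3/2}$, and set
$$G_t(u,z)=\big(u,\;z+t\,\omega(u)(z'-z)\big).$$
This is an isotopy, since $\partial_zz'>0$.

The function $z'$ is close to $z$, and on $T\mathcal F$ we have
$$dz'=\big(\nabla_u\widetilde H+\widetilde H_w\,(\nabla_uf+f_z\bar a)\big)\cdot du.$$
For $\delta$ small this is close to $\bar a\cdot du$. So $G_t$ is $C^0$-small and $G_{t*}T\mathcal F$ stays close to $T\mathcal F$. Over $D_{3/2}$ we have $w\circ G_1=f$, so $G_{1*}T\mathcal F$ has slope $<\delta$ there. These properties persist for $\zeta$ in a small neighbourhood $V$.

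Now push $\zeta$ forward by $G_t$, which conjugates its meridional holonomy, and then apply Lemma 4.1 with a sufficiently small value of $r$. ∎

### 4.3. The proof of Theorem 1.3

We prove a relative statement, which is needed again in Section 5.

**Proposition 4.4.** *Let $K$ be compact and $W$ open, and suppose that every point of $K$ lies on the boundary of a trap in $W$. For every neighbourhood $U$ of $T\mathcal F$ there is a neighbourhood $V$ such that each family $\zeta_s$ in $V$ with $\mathrm{Neg}(\zeta_s)\subset K$ has a deformation in $U$ with the following properties.*

1. *Every $\zeta_{s,1}$ is a contact structure.*
2. *If $\zeta_s$ is a contact structure, then so is every $\zeta_{s,t}$.*
3. *Outside $W$ the deformation can be made arbitrarily $C^\infty$-small.*

*Proof.* Assume that $U\subset U_0$ is open. Choose $N$ standard neighbourhoods in $W$ whose solid tori $T_1^{(1)},\dots,T_1^{(N)}$ cover $K$ with their interiors. Choose $r$ such that each closed ball of radius $2Nr$ centred in $K$ lies in one of these tori.

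For $i=1,\dots,N$, apply Proposition 3.2 and then Proposition 4.3 in the $i$-th neighbourhood. The $2N$ neighbourhoods of $T\mathcal F$ needed for this are chosen in reverse order, starting from $U$. The last one chosen is $V$. Confoliations remain confoliations throughout.

Let $\zeta^i$ be the plane field after the $i$-th pair of steps. Suppose that $p_N\in\mathrm{Neg}(\zeta^N)$. Then there are points $p_i\in\mathrm{Neg}(\zeta^i)$, with consecutive distances at most $2r$, such that $p_0\in K$ and $p_i\notin T_1^{(i)}$ for all $i\ge1$. This contradicts the choice of $r$. So $\zeta^N$ is a confoliation.

Write the concatenated deformation as $\ker\alpha_{s,t}$, and apply Lemma 3.1 to this family. For small $c$, the forms $\alpha_{s,t}+ct\,\beta_{s,t}$ have all the required properties. ∎

*Proof of Theorem 1.3.* By Proposition 2.3 it suffices to treat uniquely integrable foliations with enough traps. Take $V$ from Proposition 4.4 with $K=W=M$. The plane fields transverse to a fixed vector field form an affine space, so we may take $V$ convex.

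A family $S\to\mathrm{Cont}(V)$ then extends to a family of smooth plane fields in $V$ over the cone on $S$. Proposition 4.4 homotopes the given family, within $\mathrm{Cont}(U)$, to one which extends over the cone within $\mathrm{Cont}(U)$. Applying the proposition to a single plane field, with $V$ in place of $U$, shows that $\mathrm{Cont}(V)\neq\emptyset$. ∎

## 5. Uniqueness for $C^1$-foliations

Let $\mathcal F$ satisfy the hypotheses of Theorem 1.4, and fix a smooth positively transverse vector field $Z$.

### 5.1. Invariant measures with full support

Suppose that $\mathcal F$ is minimal and has an invariant measure, or that all leaves are closed. In the second case the leaves are the fibres of a map to $S^1$. In both cases there is an invariant measure with full support and without atoms.

Its primitive $h$ on the universal cover is continuous and strictly increasing along $Z$. Averaging along the flow of $Z$ and then smoothing gives a smooth function $f$ such that $Zf>0$ and $f-h$ descends to $M$. Move each point $p$ along its $Z$-orbit to the point where $f=h(p)$. This defines an orientation preserving homeomorphism of $M$ which carries $\mathcal F$ to the smooth foliation $\ker df$. Theorem 1.1 applies to $\ker df$.

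By [BM, Theorem 5], a homeomorphism between coorientable $C^1$-foliations $\mathcal F_0$ and $\mathcal F_1$ is isotopic to smooth diffeomorphisms which carry $T\mathcal F_0$ arbitrarily close to $T\mathcal F_1$. Pulling back Vogel's neighbourhood of $\ker df$ by such a diffeomorphism proves Theorem 1.4 in these two cases.

In all other cases, (4) implies that a minimal set which is not a closed leaf supports no invariant measure. If there is no closed leaf, then Proposition 2.3, Theorem 1.3 and Gray's theorem finish the proof. We assume from now on that some, but not all, leaves are closed.

### 5.2. Neighbourhoods of closed leaves

By Haefliger's compactness theorem, the closed leaves lie in finitely many disjoint *blocks* [BF], [V, §6.1]. A block is a closed leaf, or a region between two closed leaves which is a product along $Z$. If such regions fill $M$, we cut along a component of the complement of the closed leaves. Each block has a product neighbourhood along $Z$, over a surface $\Sigma$ of genus $g\ge2$, which contains no further closed leaves.

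We use the following local result.

**Theorem 5.1** (Vogel [V, §7.2 and Proposition 7.2]). *For every closed hyperbolic surface $\Sigma$ of genus $g$ there is a constant $R$ with the following property. Let $\xi,\xi'$ be tight contact structures on $\Sigma\times[-2,2]$ which are transverse to the second factor and agree outside $\Sigma\times(-1,1)$. Suppose that each of $[-2,-1]$ and $[1,2]$ is subdivided by $2g+5$ levels, including its endpoints, such that no $\xi$-Legendrian lift of a geodesic of length $\le R$ joins two consecutive levels. Then $\xi$ and $\xi'$ are isotopic relative to the boundary.*

In [V] the hypothesis is expressed as $\varepsilon$-closeness to a foliation. We have written out the two requirements on $\varepsilon$ which enter that proposition, namely transversality and the separation of levels; see item (3) at the start of [V, §7.3] and [V, Lemma 7.3]. They concern only the contact structure.

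Around each block we choose coordinates $\Sigma\times[-2,2]$ as follows. On each side, pick $2g+5$ smooth graphs over $\Sigma$ which approach the boundary leaf of the block. Take each one so close to that leaf that no $\mathcal F$-lift of a path of length $\le R$ joins it to the previous graph. Make these graphs the levels, with the block inside $\Sigma\times(-1,1)$. By (C), the level condition of Theorem 5.1 holds for all contact structures near $T\mathcal F$.

### 5.3. Removing the closed leaves

Tsuboi [Ts] showed that closed leaves of higher genus can be destroyed by a perturbation. We need to destroy them so that traps appear near the blocks. This is easier with bi-Lipschitz holonomy, which Theorem 1.3 allows.

**Lemma 5.2.** *Let $J$ be a compact interval, possibly a point. Let $a_1,b_1,\dots,a_g,b_g$, $g\ge2$, be increasing $C^1$-diffeomorphisms defined near $J$. Suppose that they fix its endpoints, satisfy $\prod[a_i,b_i]=\mathrm{id}$, and have no common fixed point outside $J$.*

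*Then there are arbitrarily small compact intervals $J'$ around $J$ on which the generators can be changed to increasing bi-Lipschitz maps, keeping the relation, with the following property. Every $z\in J'$ converges, under iteration of some generator or its inverse, to a fixed point $z_*\in J'$ which is different from $z$ and attracts from both sides.*

*Proof.* We call each pair $a_i,b_i$ a handle. We first work above $j=\max J$.

Take $z>j$ close to $j$, and a handle which moves $z$. Name its two generators $a,b$ so that the largest of the points $a^{\pm1}z,\ b^{\pm1}z$ is $az$ or $a^{-1}z$. Then $a$ has no fixed point in $[z,\max(bz,b^{-1}z)]$. So for $z_1=z$ or $z_1=bz$, the map $a$ has no fixed point in the closed interval between $z_1$ and $b^{-1}z_1$. Put $z_+=\max(z_1,b^{-1}z_1)$.

The relation can be written as
$$bab^{-1}=wa,$$
where $w$ is a product of commutators of the other handles. Thus $wa$ moves $z_1$ in the same direction as $a$, and it has no fixed point in $[z_1,bz_+]$.

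Choose $k_+>j$ very close to $j$. Change the generators of the other handles on a short interval starting at $k_+$, so that they are the identity near $k_+$. The resulting word $w'$ agrees with $w$ above $\min(z_1,az_1)$. If $az_1<z_1$, define
$$a'-k_+=\kappa\,\big(\min(\mathrm{id},w'^{-1})-k_+\big)\quad\text{on }[k_+,z_1],$$
where the constant $\kappa<1$ is fixed by $a'z_1=az_1$. If $az_1>z_1$, use the maximum and $\kappa>1$. Keep $a'=a$ above $z_1$.

Now $a'$ has no fixed point in $(k_+,z_+]$, and $w'a'$ has none in $(k_+,bz_+]$. The identity $ba'=w'a'b$ holds above $z_+$. Hence the restriction of $b$ to the points above $\min(z_+,az_+)$ extends uniquely downwards to a conjugacy $b'$ from $a'$ to $w'a'$, with $b'k_+=k_+$. Near $k_+$, the maps $a'$ and $w'a'$ are the same homothety. The map $b'$ commutes with it, and so is bi-Lipschitz up to $k_+$.

Do the same below $J$, obtaining $z_-<k_-<\min J$ and a generator $a^*$ in the role of $a$. Let $J'=[z_-,z_+]$, and rescale so that $k_\pm=\pm3$.

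Extend all generators by the identity over $[-3,3]$. Then let $a$ act without fixed points on $(1,3)$, in the direction which makes $3$ attracting from both sides for $a$ or $a^{-1}$. Treat $a^*$ likewise on $(-3,-1)$. Finally, for small $\varepsilon>0$, make one of the following changes.

- If $a$ and $a^*$ belong to the same handle, let a generator of another handle preserve $(-3-\varepsilon,3+\varepsilon)$ and attract it to $2$.
- Otherwise, let $a^*$ preserve $(-1,3+\varepsilon)$ and attract it to $2$, and let $a$ preserve $(-3-\varepsilon,1)$ and attract it to $-2$.

Each of these changes takes place on an interval where both generators of the handle concerned were the identity, so no commutator changes. Every point of $J'$ is now attracted to one of the fixed points $\pm2,\pm3$ different from itself. ∎

**Proposition 5.3.** *Every neighbourhood $W$ of the blocks contains a compact neighbourhood $K$ of the blocks for which there is a uniquely integrable $C^0$-foliation $\mathcal F'$, transverse to $Z$, with the following properties.*

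1. *$\mathcal F'=\mathcal F$ outside a compact subset of $\operatorname{int}K$.*
2. *Every point of $K$ lies on the boundary of an $\mathcal F'$-trap in $W$.*
3. *$\mathcal F'$ has enough traps.*

*Proof.* Fix a block and a point $x_0\in\Sigma$. Represent standard generators of $\pi_1(\Sigma,x_0)$ by simple loops which meet only at $x_0$. Their holonomies on the fibre over $x_0$ satisfy the hypotheses of Lemma 5.2, where $J$ is the part of the fibre in the block. We choose $K$ thin, and then $J'$ close to $J$.

Take a finite good cover $\{O_i\}$ of $\Sigma$, with a partition of unity $\{\phi_i\}$. Near the block, the plaques over $O_i$ are graphs $z=H_i(x,w)$, labelled by transport to the fibre over $x_0$. Each $H_i$ is $C^1$, with $\partial_wH_i>0$. We have $H_i(x,w)=H_j(x,g_{ji}w)$ for fixed words $g_{ji}$ in the generators.

Let $g'_{ji}$ be the same words in the new generators. The finitely many cocycle identities follow from the relation, so they still hold. As $J'$ shrinks to $J$, the maps $g'_{ji}$ agree with $g_{ji}$ outside arbitrarily small neighbourhoods of $J$. Put
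$$H_i'(x,w)=\sum_j\phi_j(x)\,H_j(x,g'_{ji}w).$$
Then $H'_i(x,w)=H'_k(x,g'_{ki}w)$, so the graphs of these functions define a foliation $\mathcal F'$ with the new holonomy. It satisfies (1). Its tangent planes are continuous and its plaque labels are Lipschitz functions, so it is uniquely integrable.

Let $p\in K$. Lift a path of bounded length which joins the projection of $p$ to $x_0$ and meets the loops only at $x_0$. If necessary, displace the loops slightly first, keeping $x_0$ fixed.

If the lift ends above $J'$, repeatedly follow the loop, in either direction, which lowers the current point most. There is no common fixed point outside $J$, and no generator or inverse carries a point above $J'$ to a point below $\max J$. So we reach $J'$ after finitely many steps. The same argument works from below.

From the first point $z\in J'$ reached, iterate the loop given by Lemma 5.2. The resulting ray spirals to the closed lift $\gamma$ of this loop through $z_*$. The ray never passes through $(x_0,z_*)$, so it avoids $\gamma$. It consists of lifts of paths of bounded length, each starting in $K$, in $J'$, or between $J'$ and the end of the first lift. Since the block is bounded by closed leaves of $\mathcal F$, all these lifts lie in $W$ when $K$ is thin. Lemma 2.2 now gives (2).

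For $J'$ close to $J$, the curves $\gamma$ lie in $\operatorname{int}K$. So if $p\notin K$ but its $\mathcal F'$-leaf meets $K$, we can follow the leaf until it first reaches $K$ and continue as above.

Any remaining leaf is a leaf of $\mathcal F$ whose closure avoids $\operatorname{int}K$. This closure contains an exceptional minimal set. By (4) and Proposition 2.3, each point of the leaf lies on the boundary of a trap in the open set where $\mathcal F'=\mathcal F$. This proves (3). ∎

### 5.4. The proof of Theorem 1.4

Choose an open neighbourhood $W$ of the blocks whose closure lies in the regions $\Sigma\times(-1,1)$ of §5.2. Take $K$ and $\mathcal F'$ from Proposition 5.3.

The foliation $\mathcal F$ is taut because it has no torus leaves [Go]. The foliation $\mathcal F'$ is taut because boundaries of traps are smooth closed transversals. Contact structures sufficiently close to either one are therefore weakly semi-fillable, and hence tight [ET], [KR1]. By Theorem 1.3 and Gray's theorem, $T\mathcal F'$ has a neighbourhood $U'$ in which all contact structures are tight, transverse to $Z$, and isotopic to each other.

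Let $\xi$ be a contact structure close to $T\mathcal F$. Using a fixed cut-off function supported in $K$, interpolate between $\xi$ and a smooth approximation of $T\mathcal F'$. Take the cut-off function equal to $1$ wherever $\mathcal F'\ne\mathcal F$. The resulting plane field $\zeta$ is close to $T\mathcal F'$ and equals $\xi$ outside $K$. In particular $\mathrm{Neg}(\zeta)\subset K$.

Proposition 4.4, applied to $\mathcal F'$, deforms $\zeta$ to a contact structure $\xi'\in U'$ which is as $C^\infty$-close to $\xi$ outside $W$ as we like. The contact condition is open. So a further small deformation through contact structures makes $\xi'$ equal to $\xi$ outside the regions $\Sigma\times(-1,1)$.

By Theorem 5.1, $\xi$ is isotopic to $\xi'$. The isotopy class of $\xi'$ does not depend on $\xi$. ∎

## 6. Applications and examples

### 6.1. Deformations and approximation in families

Eliashberg and Thurston deform $C^2$-foliations with enough holonomy into contact structures [ET, Proposition 2.9.2]. Theorem 1.3 gives such deformations in class $C^1$, with a prescribed endpoint.

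**Corollary 6.1.** *Let $\mathcal F$ be as in Theorem 1.3. For every contact structure $\xi$ sufficiently close to $T\mathcal F$ there is a path of contact structures $\xi_t$, $t\in(0,1]$, with $\xi_1=\xi$ and $\xi_t\to T\mathcal F$ as $t\to0$.*

*Proof.* Let $U_n$ be a decreasing neighbourhood basis, and take a decreasing sequence $V_n\subset U_n$ from Theorem 1.3. Choose $\xi_{1/n}\in\mathrm{Cont}(V_n)$, starting with $\xi_1=\xi$. Join $\xi_{1/n}$ to $\xi_{1/(n+1)}$ in $\mathrm{Cont}(U_n)$. ∎

**Corollary 6.2.** *Let $\mathcal F_p$ be foliations as in Theorem 1.3 whose tangent planes depend $C^0$-continuously on a point $p$ of a finite simplicial complex. For every $\varepsilon>0$ there is a family of contact structures $\xi_p$ which is $\varepsilon$-close to $T\mathcal F_p$.*

*Proof.* By Theorem 1.3 and a Lebesgue number argument, for each $\varepsilon'>0$ there is $\delta(\varepsilon')\le\varepsilon'$ such that, for all $p$, the balls of radii $\delta(\varepsilon')$ and $\varepsilon'$ around $T\mathcal F_p$ can serve as $V$ and $U$.

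Let $n$ be the dimension of the complex. Put $\varepsilon_n=\varepsilon/2$ and $\varepsilon_{k-1}=\delta(\varepsilon_k)/2$. Subdivide until $T\mathcal F_p$ varies by less than $\varepsilon_0$ on each simplex. Now construct $\xi_p$ by induction over the skeleta, keeping it on each $k$-simplex within $\varepsilon_k$ of the foliation at the barycentre. ∎

### 6.2. The role of the hypotheses

**Example 6.3.** Let $\mathcal F$ be the product foliation of $\Sigma\times S^1$, where $\Sigma$ has genus $g\ge1$. Fix a metric on $\Sigma$ whose area form $\Omega$ has total area $1$. The harmonic $1$-forms $\beta$ with $\int\beta\wedge*\beta=1$ form a sphere $S^{2g-1}$. Choose $\nu_\beta$, continuously in $\beta$, with $d\nu_\beta=2\pi(\Omega-\beta\wedge*\beta)$. The forms
$$\alpha_\beta=dz+\varepsilon\big(\cos(2\pi z)\,\beta-\sin(2\pi z)*\beta\big)+\varepsilon^2\nu_\beta$$
satisfy $\alpha_\beta\wedge d\alpha_\beta=2\pi\varepsilon^2\,\Omega\wedge dz+O(\varepsilon^3)$. So they define spheres of contact structures arbitrarily close to $T\mathcal F$.

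For a contact structure $\xi$ transverse to $\partial_z$, let $D(\xi)\in\mathbb R^{2g}$ list the images of $0\in\mathbb R$ under parallel transport along the standard generators. The holonomy around the boundary of the $4g$-gon is strictly decreasing, so $D(\xi)\ne0$. On our sphere, $D$ is $-\varepsilon$ times the period vector of $\beta$, up to $O(\varepsilon^2)$. Hence $D/|D|$ has degree $\pm1$.

The sphere is therefore not null-homotopic among contact structures transverse to $\partial_z$. So the conclusion of Theorem 1.3 fails, although Theorem 1.1 applies when $g\ge2$.

**Example 6.4.** This example uses the phantom tori of Kazez and Roberts [KR2]. Let $M$ be a torus bundle with base coordinate $t$ whose monodromy has eigenvalues $\kappa^{\pm1}$, $\kappa>1$. Choose a linear function $x$ on $\mathbb R^2$ such that $\kappa^tdx$ descends to $M$. For a $1$-periodic function $\phi$, put
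$$\eta_\phi=\ker\big(dt+\phi(t)\,\kappa^t\,dx\big).$$

For $\phi=|\sin\pi t|^{1/2}$, the level sets of
$$x-\int_t^\infty\frac{ds}{\kappa^{s}\phi(s)}$$
form a $C^0$-foliation tangent to $\eta_\phi$. A fibrewise translation carries it to the weak foliation $\{x=\mathrm{const}\}$ of the suspension Anosov flow. It is not uniquely integrable, since the torus $t=0$ is tangent to $\eta_\phi$.

Approximating $\phi$ by smooth functions which vanish near $0$ gives smooth foliations with bands of torus leaves. So every neighbourhood of $\eta_\phi$ contains contact structures with arbitrarily large Giroux torsion [V, §6.3]. They can be taken universally tight, because these foliations are taut, and then their torsion is finite [Gi]. Thus every neighbourhood of $\eta_\phi$ contains infinitely many isotopy classes of contact structures.
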